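\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\e}{\mathrm e}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cU}{\mathcal U}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator*{\avg}{avg}

\title{Hitting times of integrable flows without Ratner's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dettmann, Marklof and Str\"ombergsson proved that the times at which a generic integrable flow hits small targets converge, after rescaling, to a process built from random affine lattices. Their proof rests on Ratner's measure classification theorem. We give a short proof of the full theorem, in every dimension and for any number of targets, and of the equidistribution theorem behind it. The only input from homogeneous dynamics is that the diagonal flow on $\SL_d(\R)/\SL_d(\Z)$ is mixing. Measure classification is replaced by an average over the powers of one integer shear.
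\end{abstract}

\maketitle

\section{Introduction}

Fix $d\ge2$ and $k\ge1$, and put $n=d-1$. We write $\T=\R/\Z$ and $\e(t)=e^{2\pi it}$. The Euclidean norm is $\|\cdot\|$, and $|\cdot|$ is the largest absolute value of an entry of a vector or matrix. Convergence in distribution is denoted by $\Rightarrow$.

Let $G=\SL_d(\R)$, $\Gamma=\SL_d(\Z)$ and $Y=G/\Gamma$, and let $\mu_Y$ be the invariant probability measure on $Y$. Let $X$ be the space of pairs $[g,\xi]$, with $g\in G$ and $\xi\in\T^{d\times k}$, subject to
\[
[g\gamma,\xi]=[g,\gamma\xi]\qquad(\gamma\in\Gamma).
\]
The point $[g,\xi]$ represents the $k$ affine lattices $g(\Z^d+\xi_j)$, where $\xi_1,\dots,\xi_k$ are the columns of $\xi$. The group $G$ acts on the left, and $\pi[g,\xi]=g\Gamma$ makes $X$ a torus bundle over $Y$. Let $\mu_X$ be the $G$-invariant probability measure that projects to $\mu_Y$ and is uniform on the fibres. Put
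\[
a_T=\begin{pmatrix}T^{-n}&0\\0&TI_n\end{pmatrix},\qquad
u_v=\begin{pmatrix}1&0\\v&I_n\end{pmatrix}\qquad(T>0,\ v\in\R^n).
\]

\subsection{The hitting time theorem}
Let $J$ be a random point of an open set $\cU\subset\R^l$, with absolutely continuous law $\lambda$. For $1\le j\le k$ let
\[
\omega:\cU\to\R^d,\qquad \theta,\phi_j:\cU\to\T^d,\qquad \nu_j:\cU\to\mathbb S^{n}
\]
be smooth maps with $\nu_j\cdot\omega>0$. Let $\Omega_j\subset\R^n\times\cU$ be open, with slices $\Omega_j(J)\subset\R^n$. For each unit vector $\nu$ fix $R_\nu\in\SO(d)$ with $R_\nu\nu=e_1$, depending smoothly on $\nu$ away from at most one exceptional point. Let $t_1(\rho)<t_2(\rho)<\cdots$ be the times $t>0$ at which the trajectory $\theta(J)+t\omega(J)$ lies in the target
\[
\bigcup_{j=1}^k\Bigl\{\phi_j(J)+\rho R_{\nu_j(J)}^{-1}\binom0z:\ z\in\Omega_j(J)\Bigr\}\subset\T^d .
\]
We assume the following.
\begin{itemize}
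\item[(A)] The direction $\omega(J)/\|\omega(J)\|$ has an absolutely continuous law on $\mathbb S^n$.
\item[(B)] For each $w\in\Z^k\setminus\{0\}$, almost surely $\sum_jw_j(\phi_j(J)-\theta(J))\notin\R\,\omega(J)+\Q^d$.
\item[(C)] Almost surely no $\nu_j(J)$ is the exceptional point. The slices $\Omega_j(J)$ are nonempty, and bounded locally uniformly in $J$. The boundary of $\Omega_j$ in $\R^n\times\cU$ is null for $\Leb\times\lambda$.
\end{itemize}
Let $\sigma:\cU\to(0,\infty)$ be any continuous function; it fixes the unit of time. Define $h(J)\in G$, row vectors $\beta_j(J)$ and $n\times n$ matrices $B_j(J)$ by
\begin{equation}\label{eq:h}
h=a_{(\sigma\|\omega\|)^{1/n}}\,R_{\omega/\|\omega\|},\qquad
hR_{\nu_j}^{-1}\binom0z=\binom{\beta_jz}{B_jz}.
\end{equation}
Then $h\omega=\sigma^{-1}e_1$, and $B_j$ is invertible because $\nu_j\cdot\omega\ne0$. The set $B_j(J)\Omega_j(J)$ is the rescaled projection of the $j$th target along the flow.

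\begin{theorem}[{\cite[Theorems 1 and 2]{DMS}}]\label{thm:hit}
Assume {\rm(A)--(C)}. Let $(L_1,\dots,L_k)\in X$ have law $\mu_X$ and be independent of $J$. Almost surely the set
\begin{equation}\label{eq:limit}
\bigcup_{j=1}^k\Bigl\{s>0:\ \binom sy\in L_j\text{ for some }y\in-B_j(J)\Omega_j(J)\Bigr\}
\end{equation}
is an infinite sequence $s_1<s_2<\cdots$, and for every $N$
\[
\frac{\rho^{n}}{\sigma(J)}\bigl(t_1(\rho),\dots,t_N(\rho)\bigr)\Rightarrow(s_1,\dots,s_N)\qquad(\rho\to0).
\]
\end{theorem}

The two normalisations in \cite{DMS} are $\sigma=\bar\sigma$ and $\sigma\equiv\int\bar\sigma\,d\lambda$, where
\[
\bar\sigma(J)=\Bigl(\sum_j\Leb(\Omega_j(J))\,\nu_j(J)\cdot\omega(J)\Bigr)^{-1}.
\]
This function is smooth under their hypotheses. (If $\int\bar\sigma\,d\lambda=\infty$, their statement for that normalisation says only that $t_i(\rho)<\infty$ almost surely. This follows from (A) and Kronecker's theorem.) Their Theorem 1 is the case $d=2$, where there is no exceptional point, with $\Omega_j(J)$ a centred interval of smooth length $\ell_j(J)$. Then $B_j\Omega_j(J)$ is a centred interval of length $\sigma\ell_j\,\nu_j\cdot\omega$. For $\sigma=\bar\sigma$ and targets of equal length and orientation this length is $1/k$, so the limit is universal.

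The difficulty of Theorem \ref{thm:hit} lies in the following statement, which we also prove in full.

\begin{theorem}[{\cite[Theorem 3]{DMS}}]\label{thm:equi}
Let $M\in G$. Let $v$ be a random point of an open subset of $\R^n$, with absolutely continuous law, and let $\psi$ be a Lipschitz map from that set to $\R^{d\times k}$. Suppose that almost surely
\begin{equation}\label{eq:generic}
\psi(v)w\notin\R M^{-1}\binom1{-v}+\Q^d\qquad\text{for all }w\in\Z^k\setminus\{0\}.
\end{equation}
Then $[a_Tu_vM,\psi(v)]\Rightarrow\mu_X$ as $T\to\infty$.
\end{theorem}

\subsection{Previous proofs}
To my knowledge, the only proof of these theorems in full generality is the original one. It extends the argument of Elkies and McMullen \cite{EM} for $d=2$, $k=1$. The case of constant $\psi$ and $k=1$ is in Marklof and Str\"ombergsson \cite{MS}. All three depend on Ratner's measure classification \cite{Ra}, as does Zhang's almost-everywhere variant \cite{Zh}. The proof in \cite[\S7]{DMS} shows that a limit measure is invariant under a unipotent group, and applies Ratner's theorem to its ergodic components. It then determines the possible groups using Malcev's theorem, and their closed orbits using the structure theory of lattices. Finally it excludes the proper orbits by a counting argument.

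Several special cases of Theorem \ref{thm:equi} have been proved without Ratner's theorem, with rates of convergence. For $d=2$, $k=1$, Str\"ombergsson \cite{St} treated constant $\psi$, Browning and Vinogradov \cite{BV} a quadratic $\psi$, and Vinogradov \cite{Vi} maps satisfying a curvature condition. These proofs use Weil-type bounds for exponential sums. Str\"ombergsson and Vishe \cite{SV} treated two families of constant $\psi$ for $d=2$, $k\ge2$. Kim \cite{Ki} treated constant $\psi$ for $k=1$ and all $d$. Radziwi\l\l{} and Technau \cite{RT} used the circle method to reprove the existence of the gap distribution of $\sqrt j\bmod1$, the application made in \cite{EM}.

\subsection{What is new}
The theorems are those of \cite{DMS}; the contribution of this paper is the proof. Beyond textbook analysis and probability, it uses only Moore's mixing theorem \cite{Mo,HM}: for $F_1\in L^1(Y)$ and $F_2\in L^\infty(Y)$,
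\begin{equation}\label{eq:mix}
\int F_1(y)F_2(a_Ty)\,d\mu_Y(y)\to\int F_1\,d\mu_Y\int F_2\,d\mu_Y\qquad(T\to\infty).
\end{equation}
This concerns only the base $Y$, and the proof in \cite{DMS} already relies on it through the equidistribution of horospheres. We need no measure classification, no ergodic decomposition, no structure theory of Lie groups or lattices, and no Weil bounds. We do not obtain a rate of convergence.

Here is the idea. By mixing, we may condition on the event that, a long but fixed time earlier, the lattice lay in a prescribed small box around $\Z^d$. If the box is thin in the expanding direction, the later average hardly changes when the starting point is moved by any of the first $H$ powers of an integer shear. These powers fix $\Z^d$ and move $\xi$ along an arithmetic progression. Averaging over the progression makes a Fourier mode small unless its phase step is close to an integer. That step is the value at an integer point of a homogeneous function of degree one. Condition \eqref{eq:generic} makes the gradient of this function non-integral, so its values equidistribute modulo one.

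Several ingredients are borrowed. Lemmas \ref{lem:slide} and \ref{lem:cond}(a) are Margulis's thickening argument \cite{Mar}. Fourier expansion along the fibre is used in \cite{St,Ki}, and Kim also passes to an earlier time and localises to boxes in $Y$. The description of Farey points by a cross-section appears in \cite{Mk}, and restriction to small arcs around Farey points in \cite{RT}. Lemma \ref{lem:weyl} is a soft form of the classical first derivative test. The use of Sard's theorem and the lattice description of hitting times in Section \ref{sec:hit} follow \cite{DMS,MS}.

\section{Three lemmas}

For $A\in\GL_n(\R)$ and a row vector $\tau$ of length $n$, put
\[
p(A,\tau)=\begin{pmatrix}1/\det A&\tau\\0&A\end{pmatrix}.
\]
These are the elements of $G$ that preserve the line $\R e_1$. The map $(z,A,\tau)\mapsto u_zp(A,\tau)$ is a diffeomorphism onto the open set $\{g\in G:g_{11}\neq0\}$. We have
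\begin{equation}\label{eq:conj}
a_Tu_va_T^{-1}=u_{T^dv},\qquad a_T\,p(A,\tau)\,a_T^{-1}=p(A,T^{-d}\tau).
\end{equation}
We write $\avg$ for the uniform average over a cube or a finite set. For $\varepsilon,S>0$ define
\[
\cA_{\varepsilon,S}f(x)=\avg_{|z|<\varepsilon}f(a_Su_zx).
\]
In the first lemma it is important that $\tau$ may be large when $\varepsilon$ is small.

\begin{lemma}\label{lem:slide}
Let $f\in C_c(X)$ and $\delta>0$. There is $\eta>0$ such that, for all $\varepsilon,S>0$ and $x\in X$,
\[
\bigl|\cA_{\varepsilon,S}f(p(A,\tau)x)-\cA_{\varepsilon,S}f(x)\bigr|\le\delta
\quad\text{whenever}\quad \max\bigl(|A-I|,\ \varepsilon|\tau|,\ S^{-d}|\tau|\bigr)\le\eta .
\]
\end{lemma}

\begin{proof}
For small $\eta$ and $|z|<\varepsilon$, matrix multiplication gives
\[
a_Su_z\,p(A,\tau)=p(A+z\tau,S^{-d}\tau)\,a_Su_{z'},\qquad z'=\frac{(A+z\tau)^{-1}z}{\det A}.
\]
The first factor on the right is $I+O(\eta)$. By uniform continuity, deleting it changes the value of $f$ by at most $\delta/2$ if $\eta$ is small.

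In the variable $\zeta=z/\varepsilon$, the map $z\mapsto z'$ becomes $\zeta\mapsto(A+\zeta\,\varepsilon\tau)^{-1}\zeta/\det A$. On $[-1,1]^n$ this is $O(\eta)$-close to the identity in $C^1$. It is therefore injective, has Jacobian $1+O(\eta)$, and changes the uniform probability measure by $O(\eta)$ in total variation. So replacing $z'$ by $z$ changes the average by $O(\eta\|f\|_\infty)$, which is at most $\delta/2$ for small $\eta$. All implied constants depend only on $d$.
\end{proof}

From now on write
\[
x_T=x_T(v)=[a_Tu_vM,\psi(v)],\qquad y_T=y_T(v)=\pi(x_T)=a_Tu_vM\Gamma .
\]

\begin{lemma}\label{lem:cond}
Let $v$ be uniform in an axis-parallel cube $Q\subset\R^n$, and let $\psi:Q\to\R^{d\times k}$ be Borel.
\begin{itemize}
\item[(a)] $y_T\Rightarrow\mu_Y$ as $T\to\infty$.
\item[(b)] If $f\in C_c(X)$ and $E\subset Y$ is a nonempty open set with $\mu_Y(\partial E)=0$, then
\[
\limsup_{T\to\infty}\bigl|\E f(x_T)\bigr|\le
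\limsup_{S\to\infty}\,\limsup_{T\to\infty}\bigl|\E\bigl[f(a_Sx_T)\bigm|y_T\in E\bigr]\bigr|.
\]
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $Q$ have centre $v_0$ and side $2\varepsilon$, and put $y=u_{v_0}M\Gamma$. For $f\in C_c(Y)\subset C_c(X)$ we have $\E f(y_T)=\cA_{\varepsilon,T}f(y)$. Given $\delta>0$, replace $y$ by $p(A,\tau)y$ and average over $(A,\tau)$ in a small neighbourhood of $(I,0)$. By Lemma \ref{lem:slide} this changes the value by at most $\delta$, for all $T\ge1$. The random point $u_zp(A,\tau)y$ has a density on $Y$, so the new average tends to $\int f\,d\mu_Y$ by \eqref{eq:mix}.

(b) Choose $T_i\to\infty$ along which the left side is attained. By (a) and compactness of the fibres, the laws of $x_{T_i}$ are tight. So we may assume that $x_{T_i}\Rightarrow\mu$, where $\pi_*\mu=\mu_Y$. Then $\pi_*(f\mu)=F\mu_Y$ for some $F\in L^\infty(Y)$. Fix $S$. The function $f\cdot(1_{a_SE}\circ\pi)$ is bounded and $\mu$-almost everywhere continuous. Hence, as $i\to\infty$,
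\[
\E\bigl[f(a_Sx_{T_i/S})\bigm|y_{T_i/S}\in E\bigr]
=\E\bigl[f(x_{T_i})\bigm|y_{T_i}\in a_SE\bigr]
\to\frac1{\mu_Y(E)}\int_EF(a_Sy)\,d\mu_Y(y).
\]
As $S\to\infty$, the last expression tends by \eqref{eq:mix} to $\int F\,d\mu_Y=\int f\,d\mu=\lim_i\E f(x_{T_i})$.
\end{proof}

\begin{lemma}\label{lem:weyl}
Let $\Psi:\R^N\to\R$ satisfy $\Psi(ty)=t\Psi(y)$ for $t>0$. Suppose that at almost every point $\Psi$ is differentiable and $\nabla\Psi\notin\Z^N$. Then
\[
\sum_{b\in\Z^N,\ |b|\le T}\e(\Psi(b))=o(T^N)\qquad(T\to\infty).
\]
\end{lemma}

\begin{proof}
Put $W_T(y)=\e(\Psi(\lfloor Ty\rfloor))$, taking integer parts coordinatewise. If $\Psi$ is differentiable at $y$, homogeneity gives $\Psi(Ty+r)=T\Psi(y)+\nabla\Psi(y)\cdot r+o(1)$, uniformly for bounded $r$. Hence for each $i$ and almost every $y$,
\[
W_T(y+e_i/T)-\e(\partial_i\Psi(y))\,W_T(y)\to0 .
\]
Let $W$ be a weak-$*$ limit of $W_T$ in $L^\infty(\R^N)$ along some sequence $T\to\infty$. Translation is continuous in $L^1$, so $W_T(\cdot+e_i/T)$ has the same limit. Thus $W=\e(\partial_i\Psi)W$ almost everywhere for each $i$, which forces $W=0$. By weak-$*$ compactness, $W_T\to0$ in the weak-$*$ topology. Now integrate over $[-1,1]^N$.
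\end{proof}

\section{Proof of Theorem \ref{thm:equi}}

\subsection*{Step 0: Reductions}
We may assume that $\psi$ is Lipschitz on all of $\R^n$ and satisfies \eqref{eq:generic} for Lebesgue-almost every $v$. Indeed, take a compact set $K$, of probability as close to $1$ as we like, on which \eqref{eq:generic} holds. Extend $\psi|_K$ to a Lipschitz map on $\R^n$ and add $\dist(v,K)\,\Xi$, where $\Xi\in\R^{d\times k}$ is constant. For each $v\notin K$ the result satisfies \eqref{eq:generic} for almost every $\Xi$, because a countable union of lines in $\R^d$ is null. By Fubini's theorem some $\Xi$ works for almost every $v$. The new map agrees with the old one on $K$.

Approximating the density of $v$ in $L^1$ by step functions, we may next assume that $v$ is uniform in an axis-parallel cube $Q$.

Finally, it suffices to prove $\E f(x_T)\to\int f\,d\mu_X$ for the functions
\begin{equation}\label{eq:test}
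f[g,\xi]=\sum_{\gamma\in\Gamma}\chi(g\gamma^{-1})\,\e(\tr(m\gamma\xi)),
\end{equation}
where $m\in\Z^{k\times d}$, $\chi\in C_c(G)$, $|\chi|\le1$, and $\supp\chi$ injects into $Y$. At most one term of this sum is nonzero at any point. In a local trivialisation of the bundle, $f$ is a function on the base times a character of the fibre. So, by a partition of unity on $Y$ and Fej\'er's theorem, these functions span a uniformly dense subspace of $C_c(X)$.

The case $m=0$ is Lemma \ref{lem:cond}(a). We therefore fix $f$ with $m\ne0$, and must show that $\E f(x_T)\to0$.

\subsection*{Step 1: The genericity condition}
The matrices
\[
b=B\,(v\ \ I_n)\,M\qquad(B\in\GL_n(\R),\ v\in\R^n)
\]
form an open cone $\mathcal O$ of full measure in $\R^{n\times d}$, on which $(B,v)$ are smooth coordinates. The coordinate $v=v(b)$ is determined by $\ker b=\R M^{-1}\binom1{-v}$. For $w\in\Z^k$ define
\[
\Psi_w(b)=b_1\,\psi(v(b))\,w\qquad(b\in\mathcal O),
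\]
where $b_1$ is the first row of $b$, and put $\Psi_w=0$ off $\mathcal O$. This function is homogeneous of degree one. It is locally Lipschitz on $\mathcal O$, hence differentiable almost everywhere by Rademacher's theorem.

Suppose that $\Psi_w$ is differentiable at $b\in\mathcal O$, and let the column $r\in\R^d$ be its gradient with respect to $b_1$. If a row vector $q$ annihilates $\ker b$, then adding a small multiple of $q$ to $b_1$ does not change $v(b)$. Hence $qr=q\,\psi(v(b))w$ for all such $q$, that is,
\[
\psi(v(b))w\in\ker b+r .
\]
If $w\neq0$, then \eqref{eq:generic} shows that $r\notin\Z^d$ for almost every $b$. Lemma \ref{lem:weyl} gives
\begin{equation}\label{eq:weyl}
\sum_{b\in\Z^{n\times d},\ |b|\le T}\e(\Psi_w(b))=o(T^{nd})\qquad\text{for each }w\in\Z^k\setminus\{0\}.
\end{equation}

\subsection*{Step 2: A thin box}
Fix $\delta>0$ and take $\eta\in(0,1)$ from Lemma \ref{lem:slide}. Decrease $\eta$ so that $(z,A,\tau)\mapsto u_zp(A,\tau)\Gamma$ is a chart of $Y$ on the set where $|z|,|A-I|,|\tau|<2\eta$. Let $H$ be a positive integer, and put
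\[
V=\{p(A,\tau):|A-I|,|\tau|<\eta\},\qquad\varepsilon=\eta/H,\qquad
E=\{u_zp\Gamma:|z|<\varepsilon,\ p\in V\}.
\]
We will apply Lemma \ref{lem:cond}(b) to this set $E$. Limits are taken in the order $T\to\infty$, $S\to\infty$, $H\to\infty$, $\delta\to0$.

Let $\cC_T=\{c\in Q:y_T(c)\in V\Gamma\}$. By \eqref{eq:conj}, $y_T(c+T^{-d}z)=u_zy_T(c)$. Hence the cubes
\[
\{c+T^{-d}z:|z|<\varepsilon\},\qquad c\in\cC_T,
\]
are disjoint, by injectivity of the chart. Their union agrees with $\{v\in Q:y_T(v)\in E\}$ except within distance $T^{-d}$ of $\partial Q$. Lemma \ref{lem:cond}(a) now gives
\begin{equation}\label{eq:count}
\#\cC_T\sim\kappa T^{nd}
\end{equation}
for some $\kappa>0$. The set $\cC_T$ does not depend on $H$, so neither does $\kappa$.

For $c\in\cC_T$ write $a_Tu_cM=p_c\gamma_c$, with $p_c=p(A_c,\tau_c)\in V$ and $\gamma_c\in\Gamma$, and put $\xi_c=\gamma_c\psi(c)$. For $T\ge1$ we have $|\gamma_c|\le C_1T$, where $C_1$ depends only on $Q$, $M$ and $V$. Since $\psi$ is Lipschitz,
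\[
x_T(c+T^{-d}z)=u_zp_c\bigl[I,\gamma_c\psi(c+T^{-d}z)\bigr]=u_zp_c\bigl[I,\xi_c+O(T^{1-d})\bigr].
\]
Write $\cA=\cA_{\varepsilon,S}$. For fixed $S$, uniform continuity gives
\begin{equation}\label{eq:cond}
\E\bigl[f(a_Sx_T)\bigm|y_T\in E\bigr]=\avg_{c\in\cC_T}\cA f\bigl(p_c[I,\xi_c]\bigr)+o(1)\qquad(T\to\infty).
\end{equation}

The last $n$ rows of $\gamma_c=p_c^{-1}a_Tu_cM$ form the integer matrix $b_c=TA_c^{-1}(c\ \ I_n)M$. Thus $v(b_c)=c$, and the first row of $b_c$ is the second row of $\gamma_c$. Consequently
\begin{equation}\label{eq:bc}
c\mapsto b_c\text{ is injective},\qquad|b_c|\le C_1T,\qquad e_2^{\mathsf T}\xi_cw=\Psi_w(b_c).
\end{equation}

\subsection*{Step 3: The shear}
Let $\gamma_*=I+e_1e_2^{\mathsf T}\in\Gamma$. Then
\[
\gamma_*^j=p\bigl(I,(j,0,\dots,0)\bigr),\qquad\gamma_*^j[I,\xi]=[I,\gamma_*^j\xi].
\]
Suppose that $S^d\ge H/\eta$. Since $\varepsilon H=\eta$, Lemma \ref{lem:slide} applies to each of $\gamma_*,\dots,\gamma_*^H$, and it also applies to $p_c$. Therefore
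\begin{equation}\label{eq:shear}
\Bigl|\cA f\bigl(p_c[I,\xi_c]\bigr)-\frac1H\sum_{j=1}^H\cA f[I,\gamma_*^j\xi_c]\Bigr|\le2\delta .
\end{equation}
By \eqref{eq:test}, the function $\xi\mapsto\cA f[I,\xi]$ is a trigonometric polynomial:
\[
\cA f[I,\xi]=\sum_{\gamma\in\Gamma}\alpha_\gamma\,\e(\tr(m\gamma\xi)),\qquad
\alpha_\gamma=\avg_{|z|<\varepsilon}\chi(a_Su_z\gamma^{-1}),\qquad\sum_\gamma|\alpha_\gamma|\le1 .
\]
Only finitely many $\alpha_\gamma$ are nonzero, and they do not depend on $T$. Put $w_\gamma=m\gamma e_1\in\Z^k$. Then
\[
\tr(m\gamma\gamma_*^j\xi)=\tr(m\gamma\xi)+j\,e_2^{\mathsf T}\xi w_\gamma .
\]
With $D_H(t)=\frac1H\sum_{j=1}^H\e(jt)$, relations \eqref{eq:cond}, \eqref{eq:bc} and \eqref{eq:shear} give
\begin{equation}\label{eq:main}
\bigl|\E\bigl[f(a_Sx_T)\bigm|y_T\in E\bigr]\bigr|
\le2\delta+\sum_\gamma|\alpha_\gamma|\avg_{c\in\cC_T}\bigl|D_H(\Psi_{w_\gamma}(b_c))\bigr|+o(1).
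\end{equation}

\subsection*{Step 4: The terms with $w_\gamma\ne0$}
Fix $w\neq0$. By \eqref{eq:bc} and positivity, we may enlarge the sum over the $b_c$ to a sum over all integer matrices $b$ with $|b|\le C_1T$. Expanding the square and using \eqref{eq:weyl} for the terms with $i\neq j$, we get
\[
\sum_{c\in\cC_T}|D_H(\Psi_w(b_c))|^2
\le\frac1{H^2}\sum_{i,j=1}^H\ \sum_{|b|\le C_1T}\e\bigl(\Psi_{(i-j)w}(b)\bigr)
=(2C_1T)^{nd}\Bigl(\frac1H+o(1)\Bigr).
\]
Now use \eqref{eq:count}, the Cauchy--Schwarz inequality and $\sum|\alpha_\gamma|\le1$. The terms of \eqref{eq:main} with $w_\gamma\neq0$ contribute at most $C_2H^{-1/2}+o(1)$ as $T\to\infty$. Here $C_2=((2C_1)^{nd}/\kappa)^{1/2}$ is independent of $H$ and $S$.

\subsection*{Step 5: The terms with $w_\gamma=0$}
These contribute $Z(S)=\sum_{w_\gamma=0}|\alpha_\gamma|$. This is at most the proportion of $z$ in the cube $|z|<\varepsilon$ for which $a_Su_z\gamma^{-1}\in\supp\chi$ for some $\gamma$ with $m\gamma e_1=0$. Fix a nonzero row $m_0$ of $m$. For such $z$ and $\gamma$ we have $m_0\gamma=(0,q)$ with $q\in\Z^n\setminus\{0\}$, and the row vector
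\[
m_0\,(a_Su_z\gamma^{-1})^{-1}=(0,q)\,u_{-z}\,a_S^{-1}=(-S^nqz,\ S^{-1}q)
\]
is bounded by a constant $C_3$ depending only on $m$ and $\chi$. So $|q|\le C_3S$ and $|qz|\le C_3S^{-n}$. For a given $q$, the last inequality holds for a proportion at most $C_3/(\varepsilon S^n|q|)$ of the $z$. Hence
\[
Z(S)\le\frac{C_3}{\varepsilon S^n}\sum_{0<|q|\le C_3S}\frac1{|q|}\to0\qquad(S\to\infty),
\]
because the sum has $O(S^n)$ terms and $1/|q|\to0$ as $|q|\to\infty$.

\medskip
Lemma \ref{lem:cond}(b), inequality \eqref{eq:main} and Steps 4 and 5 now give
\[
\limsup_{T\to\infty}|\E f(x_T)|\le2\delta+C_2H^{-1/2}.
\]
Let $H\to\infty$ and then $\delta\to0$. This proves Theorem \ref{thm:equi}.\qed

\section{Proof of Theorem \ref{thm:hit}}\label{sec:hit}

By (A) and (C), after removing a closed $\lambda$-null set from $\cU$ we may assume that $\omega_1\ne0$ and that $h,\beta_j,B_j$ are continuous. Let $\psi(J)\in\T^{d\times k}$ have columns $\psi_j=\phi_j-\theta$. Put
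\[
T=1/\rho,\qquad L^\rho=(L_1^\rho,\dots,L_k^\rho)=[a_Th(J),\psi(J)].
\]

\subsection*{The lattices converge}
We claim that
\begin{equation}\label{eq:joint}
(J,L^\rho)\Rightarrow\lambda\times\mu_X\qquad(\rho\to0).
\end{equation}
Define $v(J)\in\R^n$ by $\omega=\omega_1\binom1{-v}$. By (A), $v(J)$ has an absolutely continuous law. By Sard's theorem, $J$ is then almost surely a regular point of the map $v$. So $\cU$ is covered, up to a $\lambda$-null set, by countably many boxes with smooth coordinates $(v,v')$ on which $\psi$ lifts to a Lipschitz map. (If $l=n$ there is no $v'$.)

Let $\lambda'\ll\lambda$ be a probability measure concentrated on one such box. By Fubini's theorem and (B), for $\lambda'$-almost every $v'$ the conditional law of $v$ given $v'$ satisfies the hypotheses of Theorem \ref{thm:equi}, with $M=I$ and the map $\psi(\cdot,v')$. Integrating over $v'$, we get $[a_Tu_{v(J)},\psi(J)]\Rightarrow\mu_X$ when $J$ has law $\lambda'$. Every probability measure $\lambda'\ll\lambda$ is a countable convex combination of such measures, so the same holds for all of them. Testing against product functions gives
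\[
\bigl(J,[a_Tu_{v(J)},\psi(J)]\bigr)\Rightarrow\lambda\times\mu_X .
\]
Both $h$ and $u_v$ send $\omega$ into $\R e_1$, so $h=p(A,\tau)u_v$ with $A$ and $\tau$ continuous in $J$. By \eqref{eq:conj}, $a_Th=p(A,T^{-d}\tau)\,a_Tu_v$. The maps $(J,x)\mapsto(J,p(A,T^{-d}\tau)x)$ converge locally uniformly to $(J,x)\mapsto(J,p(A,0)x)$, which preserves $\lambda\times\mu_X$. This proves \eqref{eq:joint}.

\subsection*{Hitting times are lattice points}
At time $t$ the trajectory is at the point of the $j$th target with parameter $z\in\Omega_j(J)$ exactly when
\[
t\omega-\rho R_{\nu_j}^{-1}\binom0z\in\Z^d+\psi_j .
\]
Apply $a_Th$ and put $s=\rho^nt/\sigma$. By \eqref{eq:h}, the condition becomes
\[
\Lambda_j(\rho,J)\binom sz\in L_j^\rho,\qquad\text{where}\quad
\Lambda_j(\rho,J)=\begin{pmatrix}1&-\rho^d\beta_j(J)\\0&-B_j(J)\end{pmatrix}.
\]
For any $\rho\ge0$, $J\in\cU$ and $L\in X$, consider the points of $\Lambda_j(\rho,J)^{-1}L_j$ in the half-cylinder $(0,\infty)\times\Omega_j(J)$, for $j=1,\dots,k$. List their first coordinates, with multiplicity, as
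\[
s_1(\rho,J,L)\le s_2(\rho,J,L)\le\cdots,
\]
using the value $\infty$ if the points run out.

By (B), the centres $\phi_j(J)$ are almost surely distinct. So for almost every $J$ the targets are embedded and disjoint once $\rho$ is small, and then each hitting time comes from exactly one pair $(j,z)$. Hence, with probability tending to $1$,
\begin{equation}\label{eq:times}
\rho^nt_i(\rho)/\sigma(J)=s_i(\rho,J,L^\rho)\qquad\text{for all }i.
\end{equation}

\subsection*{Passage to the limit}
Let $(J,L)$ have law $\lambda\times\mu_X$. Write $L=[g,\xi]$, with $g$ Haar-distributed in a fundamental domain and $\xi$ uniform and independent of $g$. The following hold almost surely.
\begin{itemize}
\item[(i)] No point $\binom sz$ of $\Lambda_j(0,J)^{-1}L_j$ has $s=0$ or $(z,J)\in\partial\Omega_j$. Indeed, by (C) these conditions define a null subset of $\R^d$ for almost every $J$, and a uniformly translated lattice almost surely misses a given null set.
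\item[(ii)] Each half-cylinder contains infinitely many points of $\Lambda_j(0,J)^{-1}L_j$. Indeed, $\Omega_j(J)$ is open and nonempty, and $g^{-1}e_1$ has rationally independent coordinates, so Kronecker's theorem applies.
\item[(iii)] The points of $L_1,\dots,L_k$ have pairwise distinct first coordinates. Within one lattice this holds because the first row of $g$ has rationally independent entries. For different lattices it holds because the $\xi_j$ are independent and uniform.
\end{itemize}
By (ii) and (iii), the numbers $s_i(0,J,L)$ are finite and strictly increasing, and they enumerate the set \eqref{eq:limit}.

Fix such a pair $(J,L)$ and a number $s^*>s_N(0,J,L)$. As $(\rho,J',L')$ varies in a small neighbourhood of $(0,J,L)$, only finitely many lattice points can enter the sets $[0,s^*]\times\Omega_j(J')$, since these sets are uniformly bounded. Those points move continuously. By (i), none of them enters or leaves its half-cylinder if the neighbourhood is small enough. So $(s_1,\dots,s_N)$ is continuous at $(0,J,L)$.

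By \eqref{eq:joint}, $(\rho,J,L^\rho)\Rightarrow(0,J,L)$. The continuous mapping theorem and \eqref{eq:times} now give Theorem \ref{thm:hit}.\qed

\end{document}
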